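\documentclass[prd,nofootinbib,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\osc}{\mathop{\mathrm{osc}}}

\begin{document}

\title{Cosmological bounds on the electron-to-proton mass ratio variation in the lepton-specific 2HDM, with and without a fine-tuned light scalar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the redshift variation of $\mu=m_e/m_p$ in the lepton-specific two-Higgs-doublet model (2HDM), for which galaxy cluster gas fractions have given $\Delta\mu=-0.006\pm0.27$. We first show that the ratio of lensing to X-ray cluster masses is proportional to $\mu$, which improves the cluster limit about 3000 times. We then use the cosmic energy density. In the model by itself, it implies $|\Delta\mu/\mu|\leq1.2\cdot10^{-25}\,H(z)/H_0$. Our main result concerns a light singlet that drives the leptonic vacuum expectation value through renormalizable couplings, all of which may be fine tuned at will. At one loop and large $\tan\beta$, the fifth derivative of the effective potential contains a positive definite quadratic form that no tuning can cancel. It follows that $|\Delta\mu/\mu|\leq3.6\cdot10^{-10}\,(300~{\rm GeV}/m_H)^{4/5}[H(z)/H_0]^{2/5}$, where $m_H$ is the heavy Higgs mass. Within this model, the bound is 250 times tighter than the best methanol limit at $z=0.89$, and five orders of magnitude tighter than the limit from the microwave background. We obtain a similar bound for the Higgs portal of the Standard Model.
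\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The masses and couplings of the elementary particles are inputs of our theories, and whether they have always had their present values has been an open question since Dirac~\cite{Dirac,Uzan}. The electron-to-proton mass ratio, $\mu\equiv m_e/m_p$, is a natural place to look for a change, because it compares a mass generated by the Higgs mechanism with one generated mostly by the strong interaction.

The best direct cosmological limits come from spectroscopy. Methanol absorption at $z=0.89$ gives $|\Delta\mu/\mu|\leq1.1\cdot10^{-7}$ ($2\sigma$, statistical), and systematic effects appear at that level~\cite{Kanekar,Muller}. Molecular hydrogen gives $5\cdot10^{-6}$ ($3\sigma$) at $z=2.0$--$4.2$~\cite{Ubachs}, and far infrared lines give $(0.7\pm1.2)\cdot10^{-5}$ at $z=6.31$~\cite{Levshakov}. Atomic clocks measure the present drift to $3.6\cdot10^{-17}$ per year~\cite{Lange}, which would amount to $3\cdot10^{-7}$ if extrapolated linearly to $z=0.89$. At recombination, the cosmic microwave background (CMB) combined with distance data gives $(6.3\pm5.6)\cdot10^{-3}$~\cite{ACT}, and a shift at the percent level is under discussion as a solution to the Hubble tension~\cite{Hart,Sekiguchi,Cheng}.

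Albuquerque, Holanda, Mendon\c{c}a and Rodrigues da Silva~\cite{AHMR} brought galaxy clusters into this subject. From gas mass fractions and supernovae they obtained $\Delta\mu=-6.3\cdot10^{-3}\pm0.27$. Since $\mu=5.446\cdot10^{-4}$, this is an uncertainty of about $500$ in $\Delta\mu/\mu$. They interpreted the result in the lepton-specific two-Higgs-doublet model (LS2HDM), an extension of the Standard Model (SM) in which the vacuum expectation value (vev) responsible for the lepton masses may change while the proton mass stays fixed.

On the side of Particle Physics, it is known that changing a constant costs vacuum energy. Banks, Dine and Douglas~\cite{BDD} made this argument for the fine-structure constant and estimated that about ten Taylor coefficients of the potential must be tuned to allow a variation of $10^{-4}$; see also Ref.~\cite{Donoghue} and, for the electron mass, Ref.~\cite{Strumia}. This is a naturalness argument, and phenomenological studies commonly proceed by accepting the tuning~\cite{Baryakhtar}.

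Our main goal is to obtain a bound that survives the tuning and is stronger than the direct limits. A singlet coupled renormalizably to one doublet has six couplings besides the cosmological constant, so one might expect to cancel at least five derivatives of its potential. We show that the fifth cannot be cancelled, and we turn this into an inequality with explicit constants, valid for any time dependence of the singlet. The comparison with the cosmic energy density is the idea of Ref.~\cite{BDD}. To our knowledge, the obstruction to tuning and the bounds that follow from it are new. They are bounds within stated models, and spectroscopy remains the best test that assumes no model.

The paper is organized as follows. In Section~\ref{sec:clusters} we derive how cluster masses depend on $\mu$, and in Section~\ref{sec:data} we give the cosmological input. Section~\ref{sec:model} describes the LS2HDM and its vacuum energy. The bounds are derived in Section~\ref{sec:results} and extended to other models in Section~\ref{sec:other}. We conclude in Section~\ref{sec:conclusions}. The appendices contain the proofs of the auxiliary inequalities. We set $\hbar=c=1$.

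\section{Electron-to-proton mass ratio and galaxy cluster masses}
\label{sec:clusters}

As in Ref.~\cite{AHMR}, we let $m_e$ vary at fixed $m_p$, Newton constant $G$ and fine-structure constant. Consider a cluster at scale factor $a$ and comoving distance $\chi$ in a flat universe, in which $m_e=x\,m_{e,0}$, so that $x=\mu/\mu_0$.

Up to nuclear recoil corrections, $m_e$ is the only mass scale in the radiative processes of the gas. By dimensional analysis, the emissivity per unit photon energy $\omega$, including the lines, is
\begin{equation}
\epsilon_\omega=\frac{n_e^2}{m_e^2}\,{\cal G}\!\left(\frac{\omega}{m_e},\frac{T}{m_e}\right),
\end{equation}
where $n_e$ is the electron density, $T$ is the temperature, and the function ${\cal G}$ does not depend on $m_e$. Specific intensity is redshifted by $a^3$, and the depth of a cluster of given angular size is proportional to $a\chi$. The intensity observed at energy $\omega_0$ therefore scales as
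\begin{equation}
I(\omega_0)\propto\frac{a^4\chi\,n_e^2}{x^2}\,{\cal G}\!\left(\frac{\omega_0}{a\,x\,m_{e,0}},\frac{T}{x\,m_{e,0}}\right).
\end{equation}
The observer fits this expression with $x=1$, with $(1+z)^{-1}$ in place of $a$, and with a reference distance $\chi_{\rm ref}\equiv d\,\chi$. Matching the two arguments and the normalization, we find the inferred quantities, labelled $X$:
\begin{equation}
1+z=\frac{1}{a\,x},\qquad T^X=\frac{T}{x},\qquad n_e^X=\frac{n_e}{x^3d^{1/2}},\qquad R^X=x\,d\,R .
\end{equation}
Here $R=a\chi\theta$ is the radius subtended by an angle $\theta$. The gas mass is proportional to $n_eR^3$ and the hydrostatic mass to $TR$, so that
\begin{equation}
M^X_{gas}=d^{5/2}M_{gas},\qquad M^X_{tot}=d\,M_{hyd},\qquad f^X_{gas}=d^{3/2}\,\frac{M_{gas}}{M_{hyd}},
\label{xray}
\end{equation}
where $M_{hyd}$ is the hydrostatic mass computed with the true $T$ and $R$. We recover the usual dependence on distance~\cite{Sasaki}, and every power of $x$ has cancelled. At given $\chi$, the gas fraction feels $\mu$ only through terms of relative order $\mu$, such as the factor $(1+\mu)^2$ used in Ref.~\cite{AHMR}. This explains the low sensitivity of that test.

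Lensing behaves differently. For sources at comoving distance $\chi_s$, a mean convergence $\bar\kappa$ inside $\theta$ corresponds to the projected mass
\begin{equation}
M=\frac{\bar\kappa\,\theta^2}{4G}\;a\chi\;\frac{\chi_s}{\chi_s-\chi}.
\end{equation}
The last factor depends only on a ratio of comoving distances. Such ratios are measured by baryon acoustic oscillations whatever the value of $m_e$, and we keep the reference value. The observer replaces $a\chi$ by $\chi_{\rm ref}/(1+z)=x\,d\,a\chi$, and so infers $M^L=x\,d\,M$. The same factor applies to the deprojected mass. With Eq.~(\ref{xray}),
\begin{equation}
K\equiv\frac{M^L}{M^X_{tot}}=\frac{\mu(z)}{\mu_0}\,K_{int},
\label{Kmu}
\end{equation}
where $K_{int}$ is the value that nonthermal pressure and calibration errors would produce for constant $\mu$. The logarithmic sensitivity of $K$ to $\mu$ is 1, while that of $(1+\mu)^2$ is $1.1\cdot10^{-3}$.

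\section{Cosmological data}
\label{sec:data}

\subsection{Cluster masses}

Applegate et al.~\cite{Applegate} compared lensing and Chandra masses within a common aperture for 12 of the 40 relaxed clusters used in Ref.~\cite{AHMR}, with $0.152\leq z\leq0.539$. They found
\begin{equation}
K=0.96\pm9\%\,({\rm stat})\pm9\%\,({\rm sys}).
\label{Kdata}
\end{equation}
The hydrostatic bias expected from simulations of such clusters is at most about 10\%~\cite{Applegate}. We adopt $\ln K_{int}=0\pm0.10$.

\subsection{Expansion history}

The only cosmological input for our other bounds is the total energy density,
\begin{equation}
\rho(z)=3.67\cdot10^{-47}\,E(z)^2~{\rm GeV}^4,\qquad
E(z)^2\equiv\frac{H(z)^2}{H_0^2}=\Omega_m(1+z)^3+\Omega_r(1+z)^4+\Omega_\Lambda .
\end{equation}
We use $H_0=67.36$~km/s/Mpc, $\Omega_m=0.315$ and $\Omega_r=9.2\cdot10^{-5}$~\cite{Planck}, and consider $z\leq1100$. We also use the fact that the total pressure obeys $P\leq\rho/3$ in this period. High accuracy is not needed: a factor of two in $\rho$ changes our main bound by 15\%.

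These data limit the change of any scalar potential. Consider homogeneous, continuously evolving scalar fields in General Relativity, with kinetic energy $\rho_{kin}\geq0$ and a potential $V$ that includes the dark energy. Matter and radiation have $\rho_M\geq0$ and $P_M\geq0$, and their masses may depend on the fields. Then
\begin{equation}
\rho=\rho_{kin}+V+\rho_M,\qquad P=\rho_{kin}-V+P_M ,
\end{equation}
which gives $-\rho/3\leq-P\leq V\leq\rho$. Since $\rho+P\geq0$, the density does not increase with time. Writing $\osc$ for the maximum minus the minimum, we obtain for the whole history between redshift $z$ and today
\begin{equation}
\osc V\leq B(z)\equiv\frac43\,\rho(z)=4.9\cdot10^{-47}\,E(z)^2~{\rm GeV}^4 .
\label{budget}
\end{equation}
No slow roll or monotonic motion has been assumed.

\section{The Two Higgs Doublet Model}
\label{sec:model}

The LS2HDM~\cite{Branco} has two doublets and a $Z_2$ symmetry, $\Phi_1\to-\Phi_1$, broken only by a bilinear term. Its potential is
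\begin{eqnarray}
V_{2}&=&m_1^2|\Phi_1|^2+m_2^2|\Phi_2|^2-m_{12}^2(\Phi_1^\dagger\Phi_2+{\rm h.c.})+\frac{\lambda_1}{2}|\Phi_1|^4+\frac{\lambda_2}{2}|\Phi_2|^4\nonumber\\
&&+\lambda_3|\Phi_1|^2|\Phi_2|^2+\lambda_4|\Phi_1^\dagger\Phi_2|^2+\frac{\lambda_5}{2}\left[(\Phi_1^\dagger\Phi_2)^2+{\rm h.c.}\right].
\label{V2}
\end{eqnarray}
The neutral components have vevs $v_i/\sqrt2$, with $v^2=v_1^2+v_2^2=(246~{\rm GeV})^2$ and $\tan\beta=v_2/v_1$. The physical scalars are $h$, $H$, $A$ and $H^\pm$, with $m_H>m_h=125$~GeV. In the convention of Ref.~\cite{AHMR}, the CP-even displacements from the vacuum are $\delta v_1=h\cos\alpha-H\sin\alpha$ and $\delta v_2=h\sin\alpha+H\cos\alpha$.

Leptons couple only to $\Phi_1$ and quarks only to $\Phi_2$. Hence $m_e=y_ev_1/\sqrt2$ and, to first order,
\begin{equation}
\frac{\Delta\mu}{\mu}=\frac{\delta v_1}{v_1}-f_N\frac{\delta v_2}{v_2}=k_h\,h+k_H\,H,\qquad
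k_h=\frac{\cos\alpha}{v_1}-f_N\frac{\sin\alpha}{v_2},\quad
k_H=-\frac{\sin\alpha}{v_1}-f_N\frac{\cos\alpha}{v_2}.
\label{dmu}
\end{equation}
Here $f_N=\partial\ln m_p/\partial\ln v_2$, of which we need only $0\leq f_N\leq1$.

For the minimum itself to move, another field is required. We add a real singlet $S$, even under $Z_2$. In the scenario of Ref.~\cite{AHMR}, $\tan\beta$ is large and $v_1$ varies at fixed $v_2$, so the singlet should couple to $\Phi_1$. The most general renormalizable potential of this kind is
\begin{equation}
V_2+U(S)+g(S)\,|\Phi_1|^2,\qquad U(S)=\sum_{k=0}^4U_kS^k,\qquad g(S)=g_1S+g_2S^2,
\label{portal}
\end{equation}
where we have put the present value of $S$ at the origin. We allow any fine tuning among the $U_k$, $g_1$ and $g_2$. As usual for a feebly coupled cosmological field, $S$ is treated as a classical background, which means that loops containing $S$ are neglected.

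In this background, the only effect of $S$ on the other fields is the replacement $m_1^2\to m_1^2+g(S)$. Integrating them out gives, to all orders in their couplings,
\begin{equation}
V(S)=U(S)+F\big(w(S)\big),\qquad w(S)\equiv1+\frac{g(S)}{m_H^2},
\label{Veff}
\end{equation}
where $F$ is the vacuum energy of the LS2HDM as a function of its mass parameter. The function $F$ does not depend on the singlet couplings. A quadratic polynomial in $w$ can always be moved from $F$ into $U$.

We now compute $F$ at large $\tan\beta$. From here on, $v_1$ and the masses denote present values unless an argument is shown. To leading order in $\cot\beta$ we have $v_2=v$, and $m_H^2=m_1^2+(\lambda_3+\lambda_4+\lambda_5)v^2/2$. The terms containing the leptonic vev are $\frac12m_H^2\,w\,v_1(w)^2-m_{12}^2\,v\,v_1(w)$. Minimizing them gives
\begin{equation}
v_1(w)=\frac{m_{12}^2v}{m_H^2w},\qquad \frac{\mu}{\mu_0}=\frac1w,\qquad F_{tree}={\rm const}-\frac{m_H^2v_1^2}{2w}.
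\label{tree}
\end{equation}

At one loop, each real scalar of mass $m$ adds $m^4[\ln(m^2/M_R^2)-3/2]/64\pi^2$, where $M_R$ is the renormalization scale~\cite{CW}. To leading order in $\cot\beta$, the states $H$, $A$ and $H^\pm$ are the components of $\Phi_1$, so their squared masses are shifted by $g(S)$. The masses of $h$, $W$, $Z$ and the quarks do not change. The lepton loops are smaller by a factor of order $(m_\tau/m_H)^4$ and can be dropped. Up to a quadratic polynomial in $w$, which contains all the dependence on $M_R$,
\begin{equation}
F(w)=C\left[\sum_{i=H,A,H^\pm}n_i\,w_i^2\ln w_i-\frac{\zeta}{w}\right],\qquad
C\equiv\frac{m_H^4}{64\pi^2},\qquad \zeta\equiv\frac{32\pi^2v_1^2}{m_H^2}.
\label{F}
\end{equation}
Here $n_i=1,1,2$ and $w_i=w-1+m_i^2/m_H^2>0$, so that $w_H=w$. The omitted terms are suppressed, relative to those kept, by $\cot^2\beta$ or by a further loop factor. For the benchmark used in the muon $g-2$ analysis of Ref.~\cite{AHMR}, $\tan\beta\simeq50$ and $m_H=300$~GeV, we have $C=1.28\cdot10^7~{\rm GeV}^4$ and $\zeta=0.085$.

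\section{Analysis and Results}
\label{sec:results}

\subsection{Galaxy clusters}

Combining Eqs.~(\ref{Kmu}) and (\ref{Kdata}), and adding the three uncertainties in quadrature, we find for the sample average
\begin{equation}
\ln\frac{\mu}{\mu_0}=-0.04\pm0.16\qquad(0.15<z<0.54).
\label{resK}
\end{equation}
This is about 3000 times more precise than the result of Ref.~\cite{AHMR}, and it does not rely on the LS2HDM. Doubling the allowance for $K_{int}$ would give $\pm0.24$. It is still far weaker than spectroscopy, so we turn to Eq.~(\ref{budget}).

\subsection{The LS2HDM alone}

Suppose first that there is no singlet and that the doublets sit today at the minimum of Eq.~(\ref{V2}). We assume $|\lambda_j|\leq4\pi$ and scalar masses above 1~GeV. In Appendix~\ref{app:local} we show that Eq.~(\ref{budget}) confines the fields to the region
\begin{equation}
m_h^2h^2+m_H^2H^2+m_A^2A^2+2m_{H^\pm}^2|H^+|^2\leq2.003\,B(z).
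\label{ellipsoid}
\end{equation}
The Cauchy--Schwarz inequality applied to Eq.~(\ref{dmu}) then gives
\begin{equation}
\left|\frac{\Delta\mu}{\mu}\right|\leq\left[2.003\,B(z)\left(\frac{k_h^2}{m_h^2}+\frac{k_H^2}{m_H^2}\right)\right]^{1/2}.
\end{equation}
For the benchmark, with $\alpha=\beta$, the right-hand side is $6.7\cdot10^{-27}E(z)$. In general $k_h^2+k_H^2=v_1^{-2}+f_N^2v_2^{-2}$. Tau and top Yukawa couplings below $\sqrt{4\pi}$ require $v_1>0.70$~GeV and $v_2>60$~GeV. Therefore, for every $\alpha$ and $\beta$,
\begin{equation}
|\Delta\mu/\mu|\leq1.2\cdot10^{-25}\,E(z).
\label{res0}
\end{equation}

This is the argument of Ref.~\cite{BDD} made quantitative for the LS2HDM. It shows that a null measurement of $\Delta\mu/\mu$ less precise than Eq.~(\ref{res0}) excludes no value of $\tan\beta$. Nor does $\mu_0$ determine $\tan\beta$, since it fixes only the product $y_e\cos\beta=2.94\cdot10^{-6}$. The likelihood of Ref.~\cite{AHMR} depends on its three parameters only through $y_ev_2\cot\beta$, so the narrow interval for $\cot\beta$ reported there cannot come from the cluster data.\footnote{We make no use of the muon anomalous magnetic moment. A recent CMS search excludes the region of this model that had been proposed to explain the anomaly~\cite{CMS}.}

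\subsection{The LS2HDM with a light singlet}

With the singlet present, the vacuum moves and Eq.~(\ref{res0}) no longer applies. The polynomial $U$ can cancel the first four derivatives of $F(w(S))$, so we examine the fifth. Let $u=w'(S)$ and $b=w''(S)/2$. Since $w$ is quadratic, $w(S+s)=w+us+bs^2$ exactly. The coefficient of $s^5$ in Eq.~(\ref{Veff}) is then
\begin{equation}
\frac{V^{(5)}(S)}{5!}=u\,Q,\qquad
Q\equiv\frac{F^{(3)}(w)}{2}\,b^2+\frac{F^{(4)}(w)}{6}\,b\,u^2+\frac{F^{(5)}(w)}{120}\,u^4 .
\label{fifth}
\end{equation}
The polynomial $U$ has dropped out. The one remaining freedom is the ratio $b/u^2$, which could be used to set $Q=0$ unless $Q$ is definite as a quadratic form in $(b,u^2)$.

The third, fourth and fifth derivatives of $w_i^2\ln w_i$ are $2/w_i$, $-2/w_i^2$ and $4/w_i^3$. Each real scalar in Eq.~(\ref{F}) thus contributes to $Q/C$ the amount
\begin{equation}
\frac{1}{w_i}\left[b^2-\frac{b\,u^2}{3w_i}+\frac{u^4}{30w_i^2}\right]
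=\frac{1}{w_i}\left(b-\frac{u^2}{6w_i}\right)^2+\frac{u^4}{180\,w_i^3},
\label{square}
\end{equation}
which is positive definite. We may therefore discard $A$ and $H^\pm$, whatever their masses. We keep $H$ and the tree-level term, and write $y=u^2/w$ and $\hat\zeta=\zeta/w^3$. Minimizing over $b$,
\begin{eqnarray}
Q&\geq&\frac{C}{w}\left[(1+3\hat\zeta)\,b^2-\left(\frac13+4\hat\zeta\right)b\,y+\left(\frac1{30}+\hat\zeta\right)y^2\right]\nonumber\\
&\geq&\frac{C\,u^4}{180\,w^3}\;\frac{1+78\hat\zeta-180\hat\zeta^2}{1+3\hat\zeta}.
\label{Qmin}
\end{eqnarray}
The last fraction is at least 1 for $0\leq\hat\zeta\leq5/12$. Near $w=1$ this is guaranteed by
\begin{equation}
m_H\geq28\,v_1,\qquad\mbox{that is,}\qquad\tan\beta\gtrsim23\left(\frac{300~{\rm GeV}}{m_H}\right),
\label{region}
\end{equation}
which includes the values of $\tan\beta$ and $m_H$ favored in Ref.~\cite{AHMR}.

It remains to convert a bound on a derivative into a bound on the excursion of $w$, allowing for the possibility that $u$ vanishes somewhere along the history. In Appendix~\ref{app:cheb} we prove that, for quadratic $w(S)$ and any interval of $S$,
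\begin{equation}
|Q|\geq Q_0\,u^4\ \mbox{ on the interval}\qquad\Longrightarrow\qquad
\osc V\geq\frac{Q_0}{8192}\,(\osc w)^5 .
\label{lemma}
\end{equation}
By continuity, the values taken by $S$ between redshift $z$ and today form an interval. As long as $|w-1|\leq10^{-6}$, Eq.~(\ref{Qmin}) gives $Q_0=C/180$ up to a few parts per million. Equations~(\ref{budget}) and (\ref{lemma}) then imply
\begin{equation}
\osc w\leq\left(\frac{8192\,B}{Q_0}\right)^{1/5}\leq62.3\left(\frac{B(z)}{m_H^4}\right)^{1/5}.
\label{oscw}
\end{equation}
For $z\leq1100$ and $m_H>125$~GeV, this is below $5\cdot10^{-8}$. Going back in time from $w=1$, the field therefore never reaches $|w-1|=10^{-6}$, and the restriction can be removed. Since $\mu/\mu_0=1/w$, we arrive at our main result:
\begin{equation}
\boxed{\ \left|\frac{\Delta\mu}{\mu}\right|\leq3.6\cdot10^{-10}\left(\frac{300~{\rm GeV}}{m_H}\right)^{4/5}E(z)^{2/5}\ }
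\label{main}
\end{equation}
It holds in the region~(\ref{region}), for any tuning of the couplings in Eq.~(\ref{portal}) and any initial conditions of the singlet. For $m_H=300$~GeV and the redshift range of Ref.~\cite{AHMR}, $z\leq1.16$, it gives $4.7\cdot10^{-10}$, twelve orders of magnitude below the limit found there. Table~\ref{tab:results} compares it with the direct measurements.

The exponent $1/5$ in Eq.~(\ref{oscw}) is the best that Eq.~(\ref{budget}) can give. Indeed, if $g_2=0$ and $U$ cancels the Taylor polynomial of $F$ through fourth order, then $\osc V$ is of order $C\,(\osc w)^5$.

Perturbation theory enters only through the value of $Q_0$, because Eqs.~(\ref{Veff}), (\ref{fifth}) and (\ref{lemma}) hold for the exact $F$. Higher orders give the singlet no new parameter to tune, and a small correction cannot spoil a definite form. As an illustration, running couplings turn $w^2\ln w$ into $(w^{2+\gamma}-w^2)/\gamma$, with $\gamma$ of the order of a loop factor. Then $Q$ at $w=1$ is proportional to $3b^2+(\gamma-1)\,b\,u^2+(\gamma-1)(\gamma-2)\,u^4/20$. Its discriminant is $(\gamma-1)(2\gamma+1)/5$, which stays negative throughout $-1/2<\gamma<1$.

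\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$z$ & \textbf{Direct limit} & \textbf{LS2HDM} & \textbf{LS2HDM + singlet} & \textbf{SM + singlet} & \textbf{Electron only}\\
 & & Eq.~(\ref{res0}) & Eq.~(\ref{main}) & Eq.~(\ref{resSM}) & Eq.~(\ref{rese})\\
\hline
0.89 & $1.1\cdot10^{-7}$ ($2\sigma$)~\cite{Kanekar} & $2.0\cdot10^{-25}$ & $4.4\cdot10^{-10}$ & $2.2\cdot10^{-10}$ & $3.0\cdot10^{-6}$\\
\hline
3 & $5\cdot10^{-6}$ ($3\sigma$)~\cite{Ubachs} & $5.5\cdot10^{-25}$ & $6.6\cdot10^{-10}$ & $3.3\cdot10^{-10}$ & $4.4\cdot10^{-6}$\\
\hline
6.31 & $(0.7\pm1.2)\cdot10^{-5}$~\cite{Levshakov} & $1.3\cdot10^{-24}$ & $9.4\cdot10^{-10}$ & $4.7\cdot10^{-10}$ & $6.3\cdot10^{-6}$\\
\hline
1090 & $(6.3\pm5.6)\cdot10^{-3}$~\cite{ACT} & $2.8\cdot10^{-21}$ & $2.0\cdot10^{-8}$ & $1.0\cdot10^{-8}$ & $1.3\cdot10^{-4}$\\
\hline
\end{tabular}
\caption{Direct limits on $\Delta\mu/\mu$ and the upper bounds on $|\Delta\mu/\mu|$ derived here in each model. The fourth column is for $m_H=300$~GeV, and it doubles for $m_H=125$~GeV. The direct limit in the second row combines absorbers at $z=2.0$--$4.2$.}
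\label{tab:results}
\end{table}

\section{Other couplings and the electron mass at recombination}
\label{sec:other}

The identity~(\ref{square}) also applies to the SM with a singlet coupled through the Higgs portal~\cite{Piazza}. We take $U(S)+g(S)|\Phi|^2$, with $U$ and $g$ as in Eq.~(\ref{portal}). The tree-level vev satisfies $v(S)^2=v^2w(S)$ with $w$ quadratic in $S$, and the tree-level vacuum energy is quadratic in $w$. All the squared masses are proportional to $w$, so the one-loop potential gives
\begin{equation}
F(w)=-C_{SM}\,w^2\ln w,\qquad
C_{SM}=\frac{12m_t^4-6m_W^4-3m_Z^4-m_h^4}{64\pi^2}=1.21\cdot10^7~{\rm GeV}^4,
\end{equation}
up to a quadratic polynomial. We have used the running mass $m_t=162.5$~GeV; the pole mass would strengthen the bound. By Eq.~(\ref{square}), $|Q|\geq C_{SM}u^4/(180w^3)$, and the argument leading to Eq.~(\ref{oscw}) applies unchanged. Since $\mu\propto w^{(1-f_N)/2}$,
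\begin{equation}
|\Delta\mu/\mu|\leq1.8\cdot10^{-10}\,E(z)^{2/5}.
\label{resSM}
\end{equation}
This bound contains only measured quantities.

Finally, we consider a low-energy theory in which a scalar couples only to the electron, $m_e=x(S)\,m_{e,0}$, without specifying the electroweak sector. The electron loop requires counterterms up to $x^4$, so we allow the renormalized potential to be an arbitrary quartic polynomial in $x$. This covers a linear coupling with any quartic potential. It also covers the quadratic coupling studied in Ref.~\cite{Baryakhtar}, with any even potential up to $S^8$. At one loop,
\begin{equation}
V=(\mbox{quartic in }x)-\frac{m_{e,0}^4}{8\pi^2}\,x^4\ln x,\qquad
\frac{1}{5!}\left|\frac{d^5V}{dx^5}\right|=\frac{m_{e,0}^4}{40\pi^2x}.
\end{equation}
We apply Eq.~(\ref{cheb}) of Appendix~\ref{app:cheb} in the variable $x$, with the same continuity argument in the window $|x-1|\leq10^{-3}$. The result is
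\begin{equation}
\left|\frac{\Delta\mu}{\mu}\right|\leq\left(1.001\,\frac{10240\,\pi^2B(z)}{m_{e,0}^4}\right)^{1/5}\leq2.4\cdot10^{-6}\,E(z)^{2/5}.
\label{rese}
\end{equation}
This is weaker than the methanol limit and comparable to the H$_2$ limit. It improves on the direct limit at $z=6.31$, and it is about 40 times smaller than the CMB uncertainty.

None of the four models in Table~\ref{tab:results} can therefore produce the percent-level shift at recombination considered in Refs.~\cite{Hart,Sekiguchi,Cheng}. Studies that postulate a simple \emph{effective} potential remain consistent, but they implicitly assume further operators or particles that cancel the logarithms above.

\section{Conclusions}
\label{sec:conclusions}

In this work we have revisited the variation of $\mu$ in galaxy clusters and in the LS2HDM. The gas mass fraction is insensitive to the electron mass at leading order, whereas the ratio of lensing to X-ray masses is proportional to it, which gave Eq.~(\ref{resK}). In the LS2HDM alone the variation is limited by Eq.~(\ref{res0}), so measurements of $\mu(z)$ do not constrain $\tan\beta$.

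When a light singlet drives the leptonic vev, fine tuning can remove four derivatives of its potential but not the fifth. This gave Eq.~(\ref{main}), which is stronger than the direct limits of Table~\ref{tab:results} by factors ranging from 250 to $3\cdot10^5$ for $m_H=300$~GeV. The same mechanism gave Eq.~(\ref{resSM}) for the Higgs portal of the SM.

These two bounds assume one homogeneous, continuously evolving singlet, with renormalizable couplings to one doublet, and their coefficients were computed at one loop. They do not cover several light fields, higher-dimensional operators, or partner particles that cancel the loops by symmetry~\cite{Brzeminski}. Nor do they cover a singlet coupled to $\Phi_1^\dagger\Phi_2$, or to both doublets at once, where the scalar and top loops enter $V^{(5)}$ with opposite signs. A detection of a cosmological variation of $\mu$ at present spectroscopic sensitivity would thus exclude both minimal models, however finely they are tuned.

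\appendix

\section{From the fifth derivative to the field excursion}
\label{app:cheb}

We first recall a classical consequence of Chebyshev's alternation argument~\cite{Rivlin}. If $|f^{(5)}|/5!\geq k$ on an interval of length $\ell$, then
\begin{equation}
\osc f\geq\frac{k\,\ell^5}{256}.
\label{cheb}
\end{equation}
To prove it, map the Chebyshev polynomial $T_5(t)=16t^5-20t^3+5t$ affinely onto the interval. Its leading coefficient becomes $512/\ell^5$, and it takes the values $\pm1$ alternately at six points $s_0<\dots<s_5$. Consider the divided difference
\begin{equation}
D[f]=\sum_{j=0}^5\frac{f(s_j)}{\Pi_j},\qquad \Pi_j=\prod_{i\neq j}(s_j-s_i).
\end{equation}
It vanishes on constants, and it equals $f^{(5)}/5!$ at some point of the interval. The $\Pi_j$ alternate in sign, so applying $D$ to the mapped polynomial gives $\sum_j|\Pi_j|^{-1}=512/\ell^5$. Subtracting from $f$ the midpoint of its range, we obtain $k\leq|D[f]|\leq\frac12(\osc f)\,512/\ell^5$, which is Eq.~(\ref{cheb}).

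Next, let $w$ be a polynomial of degree at most two on a closed interval $I$. We claim that there is a subinterval $J$, of length $|J|$, such that
\begin{equation}
|J|\,\min_J|w'|\geq\frac12\osc_I w .
\label{sub}
\end{equation}
Since $w'$ is affine, $|w'|$ attains its maximum $u_*$ at an endpoint of $I$. If $|w'|\geq u_*/2$ on all of $I$, we take $J=I$ and use $\osc w\leq u_*|I|$. Otherwise $w''\neq0$, and we take for $J$ the segment next to that endpoint on which $|w'|$ falls from $u_*$ to $u_*/2$. Its length is $u_*/(2|w''|)$, so the left-hand side of Eq.~(\ref{sub}) equals $u_*^2/(4|w''|)$. Moreover $w={\rm const}+(w')^2/(2w'')$, so that $\osc w\leq u_*^2/(2|w''|)$. This proves the claim.

If $|Q|\geq Q_0u^4$, Eq.~(\ref{fifth}) gives $|V^{(5)}|/5!\geq Q_0\min_J|w'|^5$ on $J$. Equations~(\ref{cheb}) and (\ref{sub}) then yield
\begin{equation}
\osc_I V\geq\frac{Q_0}{256}\left(|J|\min_J|w'|\right)^5\geq\frac{Q_0}{8192}\left(\osc_Iw\right)^5,
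\end{equation}
which is Eq.~(\ref{lemma}).

\section{The potential near the vacuum}
\label{app:local}

Let $X$ be the vector of the eight canonically normalized real components of the doublets, so that $|X|^2=2(|\Phi_1|^2+|\Phi_2|^2)$. For $|\lambda_j|\leq4\pi$, the quartic part $W$ of Eq.~(\ref{V2}) satisfies
\begin{equation}
|W(X)|\leq4\pi\left[\tfrac12|\Phi_1|^4+\tfrac12|\Phi_2|^4+3|\Phi_1|^2|\Phi_2|^2\right]\leq\pi|X|^4 .
\end{equation}
By Banach's theorem~\cite{Banach}, a symmetric multilinear form on a real Hilbert space has the same norm as the homogeneous polynomial it defines. The four-linear form of $W$ therefore has norm at most $\pi$.

In the unitary gauge we write $X=X_0+\phi$, where $|X_0|=v$ and $\phi$ contains the five real physical fields. Let $N(\phi)$ be the left-hand side of Eq.~(\ref{ellipsoid}). Expanding about the minimum, where the potential equals $V_0$, we have for $|\phi|\leq v$
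\begin{equation}
\left|V_2-V_0-\tfrac12N(\phi)\right|\leq4\pi v|\phi|^3+\pi|\phi|^4\leq5\pi v|\phi|^3 .
\end{equation}
Since $N\geq(1~{\rm GeV})^2|\phi|^2$, it follows that $V_2-V_0\geq0.999\,N/2$ in the ball $|\phi|\leq10^{-7}$~GeV. On the boundary of this ball, $V_2-V_0>4\cdot10^{-15}~{\rm GeV}^4$, whereas $B(1100)<3\cdot10^{-38}~{\rm GeV}^4$. A continuous history that ends at $\phi=0$ and obeys Eq.~(\ref{budget}) therefore stays inside the ball. There $N\leq2B/0.999$, which is Eq.~(\ref{ellipsoid}). The second-order terms omitted from Eq.~(\ref{dmu}) are at most of order $|\phi|^2/(0.70~{\rm GeV})^2\lesssim10^{-37}$ and do not affect Eq.~(\ref{res0}).

\end{document}
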